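# Which Voting Rules Have Learnable Weights?

Claude

*Autonomous unpublished manuscript*

## Abstract

A group that votes repeatedly can use past outcomes to adjust the weights of its members. Haghtalab, Noothigattu and Procaccia showed how to compete with the best *voter* in hindsight, and left open whether one can compete with the best *weight vector*. We resolve this problem. With unlimited computation the answer is positive for every semialgebraic voting rule, a class that contains all the common ones. In polynomial time it is positive *if and only if the rule is a distribution over unilaterals*. This dichotomy holds for semialgebraic rules unless NP = RP, and for all efficiently computable rules if sparse parities with noise are hard to learn. Under the former assumption, a semialgebraic rule has an approximation scheme exactly when it is continuous. We also prove a second dichotomy, for the case where some weight vector is always right: in a broad class of neutral deterministic rules, weights can then be learned efficiently exactly for the positional scoring rules.

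## 1 Introduction

Committees are formed in the hope that they will be wiser than their members. Condorcet's jury theorem supports this hope: if many voters choose between two options and err independently, each with probability 0.4, their majority is almost never wrong. When competence varies, a weighted majority does better still [24]. But a panel of investors or physicians does not know how competent its members are, or how their errors are correlated. What it has is a track record.

Haghtalab, Noothigattu and Procaccia [18], henceforth HNP, proposed no-regret learning as a way of turning a track record into weights. They showed that under any voting rule one can do almost as well as the best voter in hindsight. That guarantee, however, allows the committee above to err 40% of the time. Their schemes either give all the weight to one random voter, or use a rule that is equivalent to doing so.

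The benchmark that captures the wisdom of a committee is the best *weight vector* in hindsight. HNP identified this benchmark, mentioned partial results for particular rules and families of weights, and posed the general case as an open problem. Our goal is to settle it.

### 1.1 Our Approach

We keep the model of HNP. A voting rule is fixed. In each round a weighting scheme assigns weights to $n$ voters, the voters rank the alternatives, and the scheme suffers the loss of the winner. Only the benchmark changes. We ask:

> *Under which voting rules can a weighting scheme compete with the best weight vector, and under which can it do so efficiently?*

If the winning probabilities are linear in the weights, the best weight vector is a single voter, and the results of HNP apply. The challenge is to show that *every* other rule is hard. A hardness proof for a particular rule builds gadgets from its definition, whereas all we know about our rule is that it is nonlinear somewhere.

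Our main tool is a jury theorem that requires nothing more (Lemma 5.4). For every continuous nonlinear rule there is an environment with identically distributed voters in which weights $w$ lose $\Omega(\|w\|^2)$ relative to an infinite egalitarian electorate. Mixing in such rounds forces a good scheme to spread its weight. Elections then become predictable enough for the curvature of the rule to encode a hard quadratic program.

### 1.2 Our Results

In Section 4 we ignore computation. Every semialgebraic rule then admits a no-regret scheme, with full or partial information. For plurality, Borda, Copeland, STV and similar rules, with a fixed number of alternatives, the optimal regret over $T\ge n^2$ rounds is $\Theta(n\sqrt T)$.

Section 5 contains our main result. Unless NP = RP, the semialgebraic rules fall into exactly three classes.

| Rule | Examples | Time to reach per-round regret $\epsilon$ |
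|---|---|---|
| Linear (distribution over unilaterals) | random dictatorship, randomized Borda | $\mathrm{poly}(n,1/\epsilon)$ |
| Continuous, nonlinear | majority of three sampled voters | $n^{\mathrm{poly}(1/\epsilon)}$, but not $\mathrm{poly}(n,1/\epsilon)$ |
| Discontinuous | plurality, Borda, STV, randomized Copeland | not $\mathrm{poly}(n)$, for some fixed $\epsilon$ |

For every smooth nonlinear rule we determine the exponent almost exactly: it is $\epsilon^{-1+o(1)}$ under the randomized Exponential Time Hypothesis (ETH). Under an average-case assumption, the separation of linear from nonlinear rules needs no regularity at all.

In Section 6 we suppose that some weight vector always elects the correct alternative. For polyhedral rules satisfying two mild conditions, efficient learning is then possible if and only if the winning regions are convex. For neutral rules this singles out the positional scoring rules.

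### 1.3 Related Work

Liu and Etesami [21] learn weights for majority voting among independent stochastic experts, using integer programming. Procaccia et al. [26] learn the rule rather than the weights. Hemaspaandra and Hemaspaandra [19] prove a dichotomy for manipulating weighted elections. We know of no earlier classification of rules by the learnability of their weights.

Weighted majority over two alternatives is a halfspace, and this case is well understood, both statistically [2, 22] and computationally [9, 12]. Section 4 combines these statistical ideas with the counting method of [15], and we claim little technical novelty there. Our treatment of discontinuous rules builds on a theorem of Ghoshal and Saket [12]. Hardness is also known for sigmoid and ReLU neurons [14, 28] and for halfspaces with a margin [7]. These results concern particular nonlinearities.

We borrow several other ideas. Sparse approximation schemes on the simplex are standard [6], as is the use of the Motzkin–Straus theorem [23] to limit them. Reductions from sparse parities appear in [20], among others. Bodirsky et al. [4] show that nonconvex constraints are hard when linear constraints are freely available; in Section 6 we must obtain the latter from the rule itself. The last step of that section is a variant of Young's characterization of scoring rules [32].

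## 2 Preliminaries

### 2.1 Social Choice

Let $A$ be a set of $m\ge2$ alternatives and $\mathcal L$ the set of their $K=m!$ rankings. Let $\Delta$ be the simplex of distributions over $\mathcal L$, with vertices $e_\tau$. Norms are Euclidean, and balls and interiors are relative to the affine hull of $\Delta$. Weight vectors $w\in\mathbb R^n_{\ge0}$ sum to one. Votes $\sigma\in\mathcal L^n$ and weights $w$ induce the *profile*
$$\pi_{\sigma,w}=\sum_i w_i e_{\sigma_i}\in\Delta .$$
A *voting rule* $f$ maps each profile $\pi$ to a distribution $f(\pi)$ over $A$.

The rule is *linear* if $f(\pi)=\sum_\tau\pi_\tau f(e_\tau)$. A *unilateral* [13, 18] draws a voter in proportion to weight and applies a fixed map $h:\mathcal L\to A$ to her vote. Linear rules are exactly the distributions over unilaterals, as one sees by drawing each $h(\tau)$ from $f(e_\tau)$.

**Definition 2.1.** A rule is *semialgebraic of size $s$* if there are nonconstant rational polynomials in $(\pi,z)$, with degrees summing to $s$, whose signs determine for every $a$ whether $f(\pi)_a\le z$.

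Scoring rules with rational scores, Copeland, maximin, Kemeny and STV are semialgebraic with $\log s=\mathrm{poly}(m)$, under lexicographic or uniform tie-breaking. So is randomized Copeland. A continuous semialgebraic rule is Hölder continuous, by the Łojasiewicz inequality [3, §2.6].

**Definition 2.2.** A rule has *variation at most $B$* if, for all $x,\tau,\tau',a$, the function $t\mapsto f(x+t(e_{\tau'}-e_\tau))_a$ has total variation at most $B$ on its domain.

A semialgebraic rule has variation at most $2s$. Indeed, for each $z\in[0,1]$ the truth value of $f(\cdot)_a\le z$ changes at most $2s$ times along a line, and we can integrate over $z$.

If the voters vote independently, with voter $i$ drawing from $q_i\in\Delta$, then $\pi=\pi_{\sigma,w}$ satisfies
$$\mathbb E\pi=\sum_i w_iq_i,\qquad \mathbb E\|\pi-\mathbb E\pi\|^2=\sum_i w_i^2(1-\|q_i\|^2)\le\|w\|^2. \tag{1}$$

### 2.2 Online Learning

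Suppose that in each round $N$ experts recommend distributions over $m$ actions, whose losses lie in $[0,1]$.

**Proposition 2.3** ([1, 10]; see [5, Theorem 4.2]). *Hedge has regret $O(\sqrt{T\log N})$ against the best expert when all losses are observed. EXP4 has regret $O(\sqrt{mT\log N})$ when only the loss of the chosen action is observed.*

Both algorithms can draw the expert to follow before seeing the recommendations. For EXP4 we use the version without explicit exploration.

### 2.3 Computational Hardness

Besides NP ≠ RP and randomized ETH, we use two standard hypotheses about randomized algorithms.

- **Clique hypothesis.** There is no $c$ such that, for every fixed $k$, a $k$-clique in an $N$-vertex graph can be detected in time $O(N^c)$.
- **Sparse parity hypothesis** [8, 30]. Examples $(z,y)$ have $z$ uniform in $\{0,1\}^N$. Either $y$ is an independent uniform sign, or it is the parity of $k$ unknown coordinates of $z$, flipped with probability $0.1$. There is no $c$ such that, for every fixed $k$, the two cases can be distinguished in time $O(N^c)$.

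**Proposition 2.4** (Ghoshal and Saket [12]). *Fix $\nu>0$ and $\ell\in\mathbb N$. Given an explicit distribution over labeled points of $\{0,1\}^N$, it is NP-hard to distinguish the following cases: (yes) some conjunction of literals has accuracy at least $1-\nu$; (no) every Boolean function of at most $\ell$ halfspaces has accuracy at most $1/2+\nu$.*

An instance of *gap 2-CSP* has $r$ constraints on pairs of variables over an alphabet of size $N$, with each variable in at most $d$ constraints. In a yes instance all constraints can be satisfied simultaneously. In a no instance at most $(1-\delta)r$ can.

**Proposition 2.5** (Guruswami et al. [17]). *Under randomized ETH there are constants $d$ and $\delta>0$ for which gap 2-CSP has no randomized algorithm with running time $F(r)N^{O(r^\alpha)}$, for any $\alpha<1$ and computable $F$.*

The deterministic reduction in [17] produces linearly many constraints. The degree bound follows by the usual expander replacement [25].

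## 3 Problem Formulation

In round $t$, a possibly randomized *weighting scheme* chooses $w^t$. The votes $\sigma^t$ are then revealed, and a winner is drawn from $f(\pi_{\sigma^t,w^t})$. The alternatives have losses $\ell^t\in[0,1]^A$. The scheme sees all of $\ell^t$ under *full information*, and only the winner and its loss under *partial information*. Its *regret* is the supremum, over sequences fixed in advance, of
$$\mathbb E\sum_{t=1}^T f(\pi_{\sigma^t,w^t})\cdot\ell^t-\inf_w\sum_{t=1}^T f(\pi_{\sigma^t,w})\cdot\ell^t .$$

A scheme *reaches accuracy $\epsilon$* if, given $n$ and $\epsilon$, it names a horizon $T$ over which its regret is at most $\epsilon T$. Its running time is the total over these $T$ rounds. It is *efficient* if it reaches every accuracy in time $\mathrm{poly}(n,1/\epsilon)$. Any polynomial-time scheme with regret $\mathrm{poly}(n)\,T^{1-\Omega(1)}$ is efficient in this sense.

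In computational statements, $f$ and $m$ are fixed, and $f$ can be evaluated to any precision in polynomial time at rational profiles. Semialgebraic rules can be so evaluated, by bisection. The upper bounds in Sections 4 and 5 cover both feedback models. All lower bounds hold even with full information.

For the lower bounds we fix an alternative $a$ and write $g(\pi)=f(\pi)_a$. A *label* $y\in\{-1,1\}$ stands for the losses $\ell_a=(1-y)/2$ and $\ell_b=(1+y)/2$ for $b\ne a$. The expected loss of a round is then $(1+y)/2-y\,g(\pi)$. Given a distribution over pairs $(\sigma,y)$, let
$$V(w)=\mathbb E\big[y\,g(\pi_{\sigma,w})\big].$$

**Lemma 3.1.** *Run a scheme that reaches accuracy $\epsilon$ on independent draws of $(\sigma,y)$, and let $\hat w$ be its weight vector in a uniformly random round. Then $V(\hat w)\ge\sup_wV(w)-2\epsilon$ with probability at least $1/2$.*

*Proof.* Since $w^t$ is independent of the draw in round $t$, the regret bound gives $V(w)-\mathbb E V(\hat w)\le\epsilon$ for every $w$. Apply Markov's inequality. ∎

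## 4 Unlimited Computation

We first show that, for all common rules, there is no statistical obstacle to competing with the best weight vector.

**Theorem 4.1.** *Let $f$ be semialgebraic of size $s$, and let $\Gamma=n^2m\log m+n\log(sT)$. There are schemes with regret $O(\sqrt{\Gamma T})$ under full information and $O(\sqrt{m\Gamma T})$ under partial information. For a fixed rule with finite range, both bounds improve to $O(n\sqrt T)$.*

*Proof.* Into each defining polynomial substitute $\pi=\pi_{\sigma,w}$ and $z$, for every $\sigma\in\mathcal L^n$ and every multiple $z$ of $1/(mT)$ in $[0,1]$. This gives $S=sK^n(mT+1)$ or fewer polynomials in $w$, of degree at most $s$. By Warren's bound [15], they have at most $(8esS/n)^n=e^{O(\Gamma)}$ sign patterns.

Two weight vectors with the same pattern give winning probabilities within $1/(mT)$ of each other, whatever the votes. Their total losses therefore differ by at most 1. Choose one weight vector $w$ per pattern, regard it as an expert recommending $f(\pi_{\sigma^t,w})$, and apply Proposition 2.3. If the range of $f$ is finite, let $z$ run over the possible probabilities instead. ∎

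Say that $f$ has a *majority threshold* if, for some $a,\tau,\tau'$, on profiles supported on $\{\tau,\tau'\}$ the probability $f(\pi)_a$ takes one value when $\pi_\tau>1/2$ and another when $\pi_\tau<1/2$. Plurality, Borda, STV, randomized Copeland and all Condorcet-consistent rules qualify: let $\tau$ and $\tau'$ differ by a swap of the top two alternatives.

**Theorem 4.2.** *If $f$ has a majority threshold, $n\ge4$ and $T\ge n^2$, then every scheme has regret $\Omega(n\sqrt T)$.*

*Proof.* Let $r=\lfloor n/2\rfloor-1$. The benchmark, before normalization, has $r$ voters with weights $1,2,\dots,2^{r-1}$ and $r$ voters with weights $\theta_j\in\{0,\dots,2^r-1\}$. Two further voters, the anchors, always vote $\tau$ and $\tau'$, respectively. A leftover voter gets weight zero.

In query $(j,v)$, the voter of weight $\theta_j$ votes $\tau$, as do the voters in the binary expansion of $v$. All other non-anchors vote $\tau'$. The anchors can be weighted so that the margin of $\tau$ in every query is $2(\theta_j+v)-(2^{r+1}-1)$. Binary search thus gives $r$ successive queries for each $j$, and every pattern of outcomes of these $r^2$ queries is realized by some $\theta$.

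Repeat each query $\lfloor T/r^2\rfloor$ times with uniform random labels. Continue the search according to the outcome that was better on this block. Use random labels in any remaining rounds as well. The scheme has expected payoff $\mathbb E\sum_t y^tg(\pi_{\sigma^t,w^t})=0$, whereas the benchmark gains $\Omega(\sqrt T/r)$ in expectation on each of the $r^2$ blocks. ∎

## 5 Efficient Weighting Schemes

The schemes of Section 4 take exponential time. Our main theorems say exactly when polynomial time suffices.

**Theorem 5.1.** *Let $f$ be semialgebraic, and assume NP ≠ RP.*

1. *If $f$ is linear, it admits an efficient scheme.*
2. *If $f$ is continuous but not linear, accuracy $\epsilon$ can be reached in time $n^{\mathrm{poly}(1/\epsilon)}$, but there is no efficient scheme.*
3. *If $f$ is discontinuous, some fixed accuracy cannot be reached in polynomial time.*

**Theorem 5.2.** *Under the sparse parity hypothesis, a polynomial-time computable voting rule admits an efficient scheme if and only if it is linear.*

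Theorem 5.1 follows from Theorems 5.3 and 5.5 below, together with the facts in Section 2.1.

### 5.1 Continuous Rules

**Theorem 5.3.** *Let $f$ be continuous.*

*(a) Every fixed accuracy $\epsilon$ can be reached in time $n^{O(M)}$, where $M$ depends only on $f$ and $\epsilon$. One can take $M=\mathrm{poly}(1/\epsilon)$ if $f$ is Hölder, and $M=O(1/\epsilon)$ if $f$ is $C^2$. If $f$ is linear, there is an efficient scheme.*

*Suppose further that $f$ is not linear.*

*(b) Under the clique hypothesis, there is no $c$ such that every fixed accuracy can be reached in time $O(n^c)$.*

*(c) If $f$ is Hölder, there is no efficient scheme unless NP = RP.*

*(d) If $f$ is $C^2$, then under randomized ETH no scheme reaches every accuracy $\epsilon$ in time $n^{O(\epsilon^{-\alpha})}$, for any $\alpha<1$.*

Define $\omega(\rho)$ as the supremum of $|\mathbb Ef(X)_a-f(\mathbb EX)_a|$ over alternatives $a$ and random profiles $X$ with $\mathbb E\|X-\mathbb EX\|^2\le\rho^2$. The function $\omega$ is nondecreasing and at most 1. By uniform continuity, $\omega(\rho)\to0$ as $\rho\to0$. It is $O(\rho^{\alpha})$ for $\alpha$-Hölder rules, $O(\rho^2)$ for $C^2$ rules, and zero for linear rules.

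*Proof of Theorem 5.3(a).* A *jury* is a sequence of $M$ voters, with weight $1/M$ per seat. Apply Proposition 2.3 to all $n^M$ juries. If a jury is sampled from $w$, its profile in each round has mean $\pi_{\sigma^t,w}$ and variance at most $1/M$. Hence some jury has total loss at most that of $w$ plus $m\,\omega(M^{-1/2})T$. The regret is therefore
$$O(\sqrt{mMT\log n})+m\,\omega(M^{-1/2})\,T.$$
Choose $M$ so that the second term is at most $\epsilon T/2$, and take $T=O(M\log n/\epsilon^2)$. For linear rules $M=1$ suffices, which recovers the scheme of HNP under full information. ∎

For the lower bounds, choose $a$ so that $g=f(\cdot)_a$ is not affine. We need the following jury theorem.

**Lemma 5.4.** *There are $x_0\in\Delta$, $y_0\in\{-1,1\}$ and $c>0$ with the following property. If all voters vote independently from $x_0$, then for every $n$ and $w$,*
$$\mathbb E\big[y_0\,g(\pi_{\sigma,w})\big]\le y_0\,g(x_0)-c\|w\|^2 .$$

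*Proof.* Let $L$ be the affine function that agrees with $g$ at the vertices of $\Delta$. Choose $y_0$ so that $\phi=y_0(g-L)$ has a positive maximum $\mu$. Let $x_0$ maximize $\phi(x)+\frac\mu2\|x\|^2$. This expression equals $\mu/2$ at every vertex and is at least $\mu$ somewhere. So $x_0$ is not a vertex, and $\|x_0\|<1$. By maximality and (1),
$$\mathbb E\phi(\pi)\le\phi(x_0)-\tfrac\mu2\big(\mathbb E\|\pi\|^2-\|x_0\|^2\big)=\phi(x_0)-\tfrac\mu2(1-\|x_0\|^2)\|w\|^2 .$$
Since $\mathbb EL(\pi)=L(x_0)$, the lemma follows. ∎

*Proof of Theorem 5.3(b)–(d).* We give one reduction from gap 2-CSP, with parameters $r,d,\delta,N$, and specialize it at the end.

**Step 1: A quadratic program.** A *type* is a constraint together with a satisfying assignment to its two variables. For a distribution $p$ over types, draw two types independently, and let $Q(p)$ be the expectation of
$$\mathbb 1[\text{same constraint}]+\#\{\text{variables to which the two types give different values}\}.$$
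Join two types by an edge if this quantity is zero. A clique in this graph yields equally many simultaneously satisfied constraints. The Motzkin–Straus theorem [23] says that, in a graph with clique number $k$, two independent draws from any distribution are equal or nonadjacent with probability at least $1/k$. Hence on a no instance every $p$ satisfies
$$Q(p)\ge\frac1{(1-\delta)r}. \tag{2}$$
On a yes instance, the uniform distribution $p^*$ on the $r$ types of a satisfying assignment has $Q(p^*)=1/r$.

Color the variables with $d+1$ colors so that no constraint is monochromatic. We define $R=2d+3$ ways of tagging types, each with a sign $\beta_j$. The first tags a type by its constraint, with $\beta_1=1$. For each color there are two more:

- one tags a type by its variable of that color, with sign $1$;
- the other tags it by that variable and its value, with sign $-1$.

A type with no variable of that color stays untagged. Let $P_j(p)$ be the probability that two independent types have the same tag under the $j$th tagging. Then
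$$Q=\sum_{j=1}^R\beta_jP_j,\qquad 0\le P_j\le dP_1\le dQ. \tag{3}$$
The middle inequality is Cauchy–Schwarz, since each variable lies in at most $d$ constraints.

Given $j$, assign an independent uniform sign to each tag. Let $z_\theta$ be the sign of the tag of type $\theta$, or 0 if it has none. Then $z$ and $-z$ have the same law, $|\langle p,z\rangle|\le1$, and $\mathbb E\langle p,z\rangle^2=P_j(p)$.

**Step 2: Extracting curvature.** Since $g$ is continuous and not affine, there is a segment $x(t)$, $t\in[0,1]$, with rational endpoints, on which $g$ is not affine. Let $U$ be the sum of three independent uniform variables on $[-\zeta,\zeta]$, and put
$$G(t)=\mathbb E\,g(x(t+U)),\qquad 3\zeta<t<1-3\zeta .$$
Each averaging adds a derivative, so $G$ is $C^3$. It converges to $g(x(t))$ as $\zeta\to0$. Thus for some rational $\zeta$ and $t_0$ we have $\kappa=G''(t_0)\ne0$. For all small $h>0$ and $|u|\le1$,
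$$\Big|\tfrac12\big(G(t_0+hu)+G(t_0-hu)\big)-G(t_0)-\tfrac\kappa2h^2u^2\Big|\le Ch^3u^2. \tag{4}$$
The constants $\zeta,t_0,\kappa,C$ depend only on $f$.

**Step 3: The elections.** Create $M$ voters of each type. A weight vector $w$ induces a distribution $p$ over types. There are two kinds of rounds.

- In a *jury round*, all voters vote independently from $x_0$, and the label is $y_0$.
- In a *test round*, draw $j$ uniformly, then $z$ and $U$. Voters of type $\theta$ vote independently from $x(t_0+U+hz_\theta)$. The label is $-\beta_j\operatorname{sgn}\kappa$.

Let $J(w)$ and $W(w)$ be the expectations of $y\,g(\pi_{\sigma,w})$ in these two kinds of rounds. In a test round, the conditional mean of the profile is $x(t_0+U+h\langle p,z\rangle)$. Put $b=|\kappa|h^2/(2R)$. By (1), (3) and (4), for a constant $W_0$ independent of $w$,
$$|W(w)-W_0+bQ(p)|\le Ch^3d\,Q(p)+\omega(\|w\|).$$
Choose $h=\Theta(\delta/d^2)$ so that $Ch^3d\le b\delta/4$, and put $\gamma=b\delta/(2r)$. Next choose $\lambda\in(0,1/2]$, and then $M$, so that
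$$\lambda\,\omega(\rho)\le\tfrac c2\rho^2+\tfrac{\lambda\gamma}4\ \text{ for all }\rho,\qquad \omega(M^{-1/2})\le\tfrac{\lambda\gamma}4. \tag{5}$$
The first condition holds for $\lambda=\min\{1/2,c\rho_0^2/2\}$ whenever $\omega(\rho_0)\le\gamma/4$. For $C^2$ rules it holds with a constant $\lambda$. Play a test round with probability $\lambda$ and a jury round otherwise, so that $V=(1-\lambda)J+\lambda W$.

**Step 4: Analysis.** Consider a yes instance. Let $w^*$ be uniform on the voters whose types lie in the support of $p^*$, so that $\|w^*\|\le M^{-1/2}$. Let $w$ be any weight vector whose $p$ satisfies (2). Since $(1-\delta/4)/(1-\delta)\ge1+3\delta/4$,
$$W(w^*)-W(w)\ge\gamma-\omega(\|w^*\|)-\omega(\|w\|).$$
Lemma 5.4 and (1) give
$$J(w^*)-J(w)\ge c\|w\|^2-\omega(\|w^*\|).$$
Combining these with (5),
$$V(w^*)-V(w)\ge\lambda\gamma-\omega(M^{-1/2})+\tfrac c2\|w\|^2-\lambda\,\omega(\|w\|)\ge\tfrac{\lambda\gamma}2 .$$

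Set $\epsilon=\lambda\gamma/10$. To sample the rounds, we round $x_0$ and $U$ to a grid of mesh $\eta$. Under the natural coupling this moves the profile by $O(\eta)$ in expectation, for every $w$. So for small enough $\eta$ it changes $V$ by at most $\epsilon$ everywhere. For Hölder rules $\eta=\mathrm{poly}(\epsilon)$ suffices. We need not know $x_0$, because we can try all $\eta^{-O(K)}$ grid points.

For each grid point, run Lemma 3.1 and accept if the resulting $p$ violates (2). No instances are never accepted. On a yes instance and the right grid point, with probability at least $1/2$ we have
$$V(\hat w)\ge V(w^*)-4\epsilon>V(w^*)-\lambda\gamma/2,$$
and we accept.

**Step 5: Parameters.** The reduction uses $n\le rN^2M$ voters. The $k$-clique problem is gap 2-CSP with $r=\binom k2$, $d=k-1$ and $\delta=1/r$. In this case $M$, $\epsilon$ and $\eta$ depend only on $k$, which proves (b). For Hölder rules, $M$, $1/\epsilon$ and $1/\eta$ are polynomial in $k$, which proves (c).

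For (d), use Proposition 2.5. Then $d,\delta,h,b$ and $\lambda$ are constants, so $\epsilon=\Theta(1/r)$ and $M=O(r)$. A running time of $n^{O(\epsilon^{-\alpha})}$ would solve gap 2-CSP in time $F(r)N^{O(r^\alpha)}$. ∎

### 5.2 Discontinuous Rules

Discontinuity removes even the approximation scheme. The idea is that a jump lets the rule simulate a conjunction, while bounded variation keeps every weight vector close to a function of a few halfspaces.

**Theorem 5.5.** *If $f$ is discontinuous and has bounded variation, there is $\epsilon_0>0$ such that accuracy $\epsilon_0$ cannot be reached in polynomial time unless NP = RP.*

*Proof.* Let $g=f(\cdot)_a$ be discontinuous at $x^*$, and let $B$ bound the variation. For some $\gamma\in(0,1]$, there are points arbitrarily close to $x^*$ where $g$ differs from $g(x^*)$ by at least $\gamma$.

Fix $\tau$ with $x^*_\tau\ge1/K$. Move from $x^*$ to such a point by changing the other coordinates one at a time, compensating in coordinate $\tau$. Some step changes $g$ by at least $\gamma/K$. Put $J=\gamma/(2K)$. It follows that there is a direction $v=e_{\tau'}-e_\tau$ such that, for arbitrarily small $\delta>0$, some $x\in\Delta$ satisfies
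$$x_\tau\ge\frac1{2K},\qquad |g(x+\delta v)-g(x)|\ge2J .$$

Set $\nu=J/100$, $\ell=\lceil B/\nu\rceil$ and $\epsilon_0=J/10$. Take an instance of Proposition 2.4, with labels in $\{-1,1\}$, where $1$ means true. Create $K$ anchors, one always casting each ranking. Also create one voter for each of the $2N$ literals. On a point $z$, she votes $\tau$ if her literal is true and $\tau'$ otherwise.

For any $w$, the profile has the form $x_w+\lambda_w(z)v$. Here $\lambda_w(z)$, the weight of the false literals, is affine in $z$. Call $w$ a *witness* if some Boolean function of $\lambda_w$ that changes value at most $\ell$ times has accuracy above $1/2+\nu$. This can be checked in polynomial time by enumerating breakpoints. No instances have no witnesses. If $|\mathbb Ey|>2\nu$, a constant function makes every $w$ a witness, so assume that $|\mathbb Ey|\le2\nu$.

**Non-witnesses have small value.** Suppose that $w$ is not a witness. Every such function $H$, with values in $\{0,1\}$, and its complement have accuracy at most $1/2+\nu$. Hence $|\mathbb E[y(2H-1)]|\le2\nu$, and so $|\mathbb E[yH]|\le2\nu$.

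Scan the values of $\lambda_w$ in increasing order. Start a new block whenever $g$ differs by more than $\nu$ from its value at the start of the current block. This approximates $g$ to within $\nu$ by a $[0,1]$-valued step function with at most $\ell$ breakpoints. That step function is an average of functions $H$ as above. Therefore $|V(w)|\le3\nu$.

**Yes instances have large value.** Choose $x$ and $\delta$ as above with $\delta(2N+1)^\ell\le1/(2K)$, and write $\psi(t)=g(x+tv)$. Consider the $\ell$ intervals $[u,(2N+1)u]$ with $u=\delta(2N+1)^j$ and $0\le j<\ell$. On one of them, $\psi$ has variation at most $\nu$; fix its $u$. Some $t_0\in\{0,\delta\}$ satisfies $|\psi(t_0)-\psi(u)|\ge J$.

Let $S$ be the set of literals of the good conjunction, and let $H^*$ be its indicator. Define $w^*$ by giving weight $u$ to each literal in $S$, and the weights $x+t_0v-|S|u\,e_\tau\ge0$ to the anchors. When $j$ literals of $S$ are false, $g$ takes the value $\psi(t_0+ju)$. For $j\ge1$ this is within $\nu$ of $\psi(u)$. So $g$ is always within $\nu$ of
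$$\psi(u)+(\psi(t_0)-\psi(u))H^*.$$
Since $\mathbb E[yH^*]\ge1/2-2\nu$, we obtain
$$|V(w^*)|\ge J(1/2-2\nu)-3\nu\ge0.45J .$$

Run Lemma 3.1 once with the labels $y$ and once with $-y$. On a yes instance, with probability at least $1/2$ one of the outputs has $|V(\hat w)|\ge0.25J>3\nu$, and is a witness. Hence NP = RP. ∎

### 5.3 Arbitrary Rules

*Proof of Theorem 5.2.* Linear rules are covered by Theorem 5.3(a). Suppose that a nonlinear rule $f$ has an efficient scheme.

If all coordinates of $f$ are polynomials, then NP = RP by Theorem 5.3(c). This refutes the hypothesis: draw $O(k\log N)$ examples and decide whether some parity of $k$ coordinates agrees with three quarters of them.

Otherwise, let $g=f(\cdot)_a$ be a coordinate that is not a polynomial. We claim that for every $k$ there are $x,x'\in\Delta$ with
$$D=\sum_{j=0}^k(-1)^j\binom kj\,g\Big(x+\tfrac jk(x'-x)\Big)\ne0 .$$
Suppose not. A bounded function on a compact interval whose $k$th differences all vanish is a polynomial of degree less than $k$ [31]. So $g$ is such a polynomial on every segment. By Lagrange interpolation in each coordinate, $g$ agrees with a polynomial $P$ on a small box inside $\Delta$. On the segment from the center of this box to any point of $\Delta$, the function $g-P$ is a polynomial that vanishes near the center. Thus $g=P$ everywhere, a contradiction.

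Given an example $(z,y)$, let voter $(i,\tau,\tau')\in[N]\times\mathcal L^2$ vote $\tau$ if $z_i=0$ and $\tau'$ if $z_i=1$. Use the label $y\operatorname{sgn}D$.

If $y$ is a noisy parity of a $k$-set $S$, give weight $x_\tau x'_{\tau'}/k$ to each voter $(i,\tau,\tau')$ with $i\in S$. The profile is $x+\frac jk(x'-x)$, where $j=\sum_{i\in S}z_i$. This weight vector has value $\gamma=0.8\cdot2^{-k}|D|$. If $y$ is independent of $z$, every weight vector has value 0.

Apply Lemma 3.1 with $\epsilon=\gamma/4$, estimate $V(\hat w)$ from fresh examples, and repeat a constant number of times. Since $\gamma$ depends only on $k$, this distinguishes the two cases in time $O(N^c)$, with $c$ independent of $k$. ∎

## 6 Perfect Weights

The preceding lower bounds use environments in which even the best weights sometimes fail. Suppose now that each round has one *correct* alternative with loss 0, that all others have loss 1, and that the scheme has full information. If some weight vector is always right, can we learn to be right too?

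Call a deterministic rule *polyhedral* if finitely many rational hyperplanes cut the interior of $\Delta$ into open *chambers* with the following two properties. The winner is constant on each chamber, and the winner of any profile also wins in a chamber whose closure contains that profile.

Let $C_a$ be the union of the closures of the chambers won by $a$. We say that $a$ *wins outright* at $\pi$ if $\pi\notin C_b$ for all $b\ne a$. The rule is *regular* if every $C_a$ is nonempty and connected, and omits some unanimous profile. It is *neutral* if permuting the alternatives permutes the regions $C_a$ accordingly.

Scoring rules with rational nonconstant scores, maximin, Kemeny and STV are neutral and regular, when ties are broken as just described. For the last three, $C_a$ is connected because one can move within it to a profile where everyone ranks $a$ first: raise $a$ in the ballots or, for STV, add ballots headed by $a$.

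Let OPT be the minimum, over $w$, of the number of rounds in which the correct alternative does not win outright.

**Theorem 6.1.** *Let $f$ be a regular polyhedral rule.*

1. *If every $C_a$ is convex, a deterministic polynomial-time scheme has total loss $O(n^3\log n)\cdot(\mathrm{OPT}+1)$.*
2. *Otherwise, unless NP = RP, no scheme reaches every accuracy $\epsilon$ in time $\mathrm{poly}(n,1/\epsilon)$, even on sequences with $\mathrm{OPT}=0$.*
3. *If $f$ is neutral, every $C_a$ is convex if and only if $f$ is a positional scoring rule with some nonconstant real score vector.*

Thus for $m\ge3$, perfect weights are easy to learn under plurality and Borda, and hard to learn under maximin, Kemeny and STV. We require one geometric lemma.

**Lemma 6.2.** *Suppose that $C_a$ is connected but not convex. There are rational $o,r_0,r_1\in\Delta$ and $\alpha>0$ such that, for every $N\ge1$, the points*
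$$r^N_t=o+\big((1-t)r_0+tr_1-o\big)/N$$
*have the following properties. The balls of radius $\alpha/N$ around $r_0^N$ and $r_1^N$ lie in chambers of $a$. For $t\in[1/4,3/4]$, the point $r^N_t$ is at distance at least $\alpha/N$ from $C_a$.*

*Proof.* By the Tietze–Nakajima theorem [29], a closed, connected, locally convex subset of Euclidean space is convex. So $C_a$ fails to be locally convex at some point $o$. The local structure of $C_a$ is constant on each cell of the arrangement, so we may take $o$ rational.

Near $o$, the set $C_a$ coincides with a closed nonconvex cone with apex $o$. Choose $r_0,r_1$ in this cone, close to $o$, such that the open segment between them misses the cone. The middle half of this segment is at a positive distance from the cone. This remains true after a small perturbation of $r_0,r_1$ to rational points inside chambers of $a$. Scaling toward $o$ gives both properties. ∎

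*Proof of Theorem 6.1.* **Part 1.** The regions are rational polytopes with disjoint interiors. So there are nonzero integer linear forms $u_{ab}=-u_{ba}$ with $u_{ab}\ge0$ on $C_a$.

Alternative $a$ wins outright at $\pi$ if and only if $u_{ab}(\pi)>0$ for all $b\neq a$. Sufficiency is immediate. For necessity, a neighborhood of $\pi$ in $\Delta$ lies in $C_a$. If $u_{ab}(\pi)=0$, a small move toward the interior of $C_b$ would make $u_{ab}$ negative.

Each round therefore imposes strict homogeneous linear inequalities on $w$, with bounded integer coefficients. If a set of rounds admits a perfect $w$, these inequalities remain feasible when we add $w_i>0$ for all $i$ and drop the normalization. Replace "$>0$" by "$\ge1$". By Cramer's rule, the resulting polyhedron has a vertex of norm $n^{O(n)}$. A ball of radius $\Omega(1/n)$ around this vertex satisfies the strict system.

Following Maass and Turán [22], run the ellipsoid method [16] from a ball of radius $n^{O(n)}$. If the center has a nonpositive coordinate, cut on that coordinate. Otherwise play the normalized center until it makes a mistake, which supplies a violated inequality. After $O(n^3\log n)$ cuts the volume is too small, and we restart. Every weight vector fails in some round of each completed phase, so at most OPT phases are completed.

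**Part 2.** Let $C_a$ be nonconvex. We first identify a point that will play the role of $x_0$ in Lemma 5.4.

The polytope $\mathrm{conv}(C_a)$ is full-dimensional and omits a vertex of $\Delta$. It therefore has a vertex $x_0\in C_a$ that is not a vertex of $\Delta$. There is an affine function $\Lambda$ with $\Lambda(x_0)=0$ and $\Lambda(x)\ge\|x-x_0\|^2$ on $C_a$: take a function exposing $x_0$, and scale it until the inequality holds at the other vertices.

Choose $\tau,\tau'$ in the support of $x_0$. Put $v=e_{\tau'}-e_\tau$, and let $h$ be one third of the smaller of these two coordinates. Let $x_1$ be a rational point in a chamber of $a$ whose closure contains $x_0$. For small $\eta$, the point $q=(1-\eta)x_0+\eta x_1$ is the center of a ball of radius $\Omega(\eta)$ in that chamber.

We reduce from positive one-in-three SAT [27] on $N$ variables. Let $\eta$ be a sufficiently small constant times $N^{-2}$. Create $N^4$ voters of each type $(j,b)\in[N]\times\{0,1\}$. As before, $w$ induces a distribution $p$ over types. Each round uses a uniformly chosen test from the following list, and the correct alternative is always $a$.

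- There is a *sum test* for each set $S=\{(j,0),(j,1)\}$, and for the set $S=\{(i,1),(j,1),(l,1)\}$ of each clause. Put $z=\mathbb 1_S-1/N$ and draw a uniform sign $\xi$. Voters of type $\theta$ vote independently from $q+\xi hz_\theta v$.
- There is a *variable test* for each $j$. Voters of type $(j,b)$ vote from $r_b$, and all others vote from $o$, independently.

Suppose that the formula is satisfiable. Spread the weight uniformly over the $N^5$ voters whose types agree with a solution. The conditional mean of the profile is $q$ in a sum test, and $r^N_0$ or $r^N_1$ in a variable test. By Hoeffding's inequality, $a$ wins outright except with probability $e^{-\Omega(N^5\eta^2)}=e^{-\Omega(N)}$. So polynomially many rounds have $\mathrm{OPT}=0$ with overwhelming probability.

Let $R$ be the number of tests, and run the scheme with $\epsilon=\eta/(4R)$. For large $N$, the weight vector of a random round has expected error rate at most $2\epsilon$. With probability at least $1/2$ it therefore fails each test with probability at most $\eta$. We show that any such $w$ yields a solution.

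In a sum test, $\mathbb E\pi=q$, and every voter casts each of $\tau,\tau'$ with probability at least $h$. By (1),
$$2h^2\big(\langle p,z\rangle^2+\|w\|^2\big)\le\mathbb E\|\pi-q\|^2\le\mathbb E\|\pi-x_0\|^2\le\Lambda(q)+O(\Pr[\pi\notin C_a])=O(\eta).$$
Hence $\|w\|=O(\sqrt\eta)$, and $p(S)=1/N\pm O(\sqrt\eta)$ for every tested set $S$.

Let $t_j=\min\{1,Np_{(j,1)}\}$. In the variable test for $j$, we get $\mathbb E\|\pi-r^N_{t_j}\|=O(\sqrt\eta)$. If $t_j\in[1/4,3/4]$, then Lemma 6.2 and Markov's inequality give
$$\Pr[\pi\in C_a]=O(N\sqrt\eta)<1/2,$$
a contradiction. So every $t_j$ lies outside $[1/4,3/4]$. Moreover, the three values in each clause sum to $1\pm O(N\sqrt\eta)$, which is within $1/4$ of 1. Exactly one of them therefore exceeds $3/4$. Rounding gives a solution, which we can verify. Hence NP = RP.

**Part 3.** Scoring rules have convex regions. Conversely, take the forms from Part 1 and replace $u_{ab}(\pi)$ by $\sum_\rho u_{\rho a,\rho b}(\rho\pi)$, summing over permutations $\rho$ of $A$. By neutrality the new form is nonnegative on $C_a$ and positive in its interior. The map $U:\pi\mapsto(u_{ab}(\pi))_{a,b}$, from $\mathbb R^{\mathcal L}$ to skew-symmetric matrices, is now linear and equivariant.

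By symmetry, $U$ vanishes at the uniform profile. Every matrix in its image is thus a positive multiple of $U(\pi)$ for some $\pi\in\Delta$. It consequently has a nonnegative row, that of the winner at $\pi$.

The skew-symmetric matrices are the direct sum of the matrices $(s_a-s_b)_{a,b}$ and the matrices with zero row sums. For $m=2$ the second summand is zero. For $m\ge3$ the summands are the standard representation of the symmetric group and its exterior square, which are irreducible and nonisomorphic [11]. The second contains the matrix of a directed Hamiltonian cycle, which has no nonnegative row. So the image of $U$, being invariant, lies in the first summand.

It follows that $u_{ab}=s_a-s_b$, where $s_a=\frac1m\sum_bu_{ab}$. By equivariance, $s_a(e_\tau)$ depends only on the position of $a$ in $\tau$. Thus $f$ selects an alternative of maximum positional score. ∎

## 7 Discussion

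**The price of aggregation.** Under a linear rule, weights never outperform the best voter. Under any other rule covered by our theorems, competing with the best weights is intractable. The benefit of aggregation and the difficulty of learning therefore have the same source. Our positive results suggest two responses. Under a smooth rule one can learn a small jury, and Theorem 5.3(d) shows that this is nearly optimal. If very accurate weights are believed to exist, one can use a scoring rule, with deterministic weights.

**Beyond voting.** With two alternatives, a rule is an arbitrary function $g:[0,1]\to[0,1]$, and $V(w)=\mathbb E[y\,g(\langle w,z\rangle)]$ is the correlation of a single neuron with Boolean data. Our reduction uses only the output of Lemma 3.1. It therefore shows that, unless NP = RP, this correlation cannot be maximized over the simplex to within $\epsilon$ in time $\mathrm{poly}(n,1/\epsilon)$, for *any* nonaffine Hölder activation.

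**What remains open.** For rules that are neither continuous nor of bounded variation, our dichotomy rests on an average-case assumption, and we do not know whether NP ≠ RP suffices. The positive part of Theorem 6.1 uses full information. Finally, we have not determined the optimal dependence of the regret on the number of alternatives.

## References

[1] P. Auer, N. Cesa-Bianchi, Y. Freund, R. Schapire. The nonstochastic multiarmed bandit problem. *SIAM J. Comput.*, 2002.

[2] S. Ben-David, D. Pál, S. Shalev-Shwartz. Agnostic online learning. *COLT*, 2009.

[3] J. Bochnak, M. Coste, M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.

[4] M. Bodirsky, P. Jonsson, T. von Oertzen. Essential convexity and complexity of semi-algebraic constraints. *LMCS*, 2012.

[5] S. Bubeck, N. Cesa-Bianchi. Regret analysis of stochastic and nonstochastic multi-armed bandit problems. *Found. Trends Mach. Learn.*, 2012.

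[6] E. de Klerk, M. Laurent, P. Parrilo. A PTAS for the minimization of polynomials of fixed degree over the simplex. *Theor. Comput. Sci.*, 2006.

[7] I. Diakonikolas, D. Kane, P. Manurangsi. The complexity of adversarially robust proper learning of halfspaces with agnostic noise. *NeurIPS*, 2020.

[8] V. Feldman, P. Gopalan, S. Khot, A. Ponnuswami. On agnostic learning of parities, monomials, and halfspaces. *SIAM J. Comput.*, 2009.

[9] V. Feldman, V. Guruswami, P. Raghavendra, Y. Wu. Agnostic learning of monomials by halfspaces is hard. *SIAM J. Comput.*, 2012.

[10] Y. Freund, R. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. *JCSS*, 1997.

[11] W. Fulton, J. Harris. *Representation Theory*. Springer, 1991.

[12] S. Ghoshal, R. Saket. Hardness of learning DNFs using halfspaces. arXiv:1911.06358.

[13] A. Gibbard. Manipulation of schemes that mix voting with chance. *Econometrica*, 1977.

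[14] S. Goel, A. Klivans, P. Manurangsi, D. Reichman. Tight hardness results for training depth-2 ReLU networks. *ITCS*, 2021.

[15] P. Goldberg, M. Jerrum. Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. *Mach. Learn.*, 1995.

[16] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[17] V. Guruswami, B. Lin, X. Ren, Y. Sun, K. Wu. Almost optimal time lower bound for approximating parameterized clique, CSP, and more, under ETH. arXiv:2404.08870.

[18] N. Haghtalab, R. Noothigattu, A. Procaccia. Weighted voting via no-regret learning. *AAAI*, 2018. arXiv:1703.04756.

[19] E. Hemaspaandra, L. Hemaspaandra. Dichotomy for voting systems. *JCSS*, 2007.

[20] A. Klivans, P. Kothari. Embedding hard learning problems into Gaussian space. *RANDOM*, 2014.

[21] L. Liu, J. Etesami. Online mixture of experts: No-regret learning for optimal collective decision-making. arXiv:2510.21788.

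[22] W. Maass, G. Turán. How fast can a threshold gate learn? In *Computational Learning Theory and Natural Learning Systems*, 1994.

[23] T. Motzkin, E. Straus. Maxima for graphs and a new proof of a theorem of Turán. *Canad. J. Math.*, 1965.

[24] S. Nitzan, J. Paroush. Optimal decision rules in uncertain dichotomous choice situations. *Int. Econ. Rev.*, 1982.

[25] C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *JCSS*, 1991.

[26] A. Procaccia, A. Zohar, Y. Peleg, J. Rosenschein. The learnability of voting rules. *Artif. Intell.*, 2009.

[27] T. Schaefer. The complexity of satisfiability problems. *STOC*, 1978.

[28] J. Šíma. Training a single sigmoidal neuron is hard. *Neural Comput.*, 2002.

[29] F. Valentine. *Convex Sets*. McGraw-Hill, 1964.

[30] G. Valiant. Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. *J. ACM*, 2015.

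[31] H. Whitney. On bounded functions with bounded $n$th differences. *Proc. AMS*, 1959.

[32] H. P. Young. Social choice scoring functions. *SIAM J. Appl. Math.*, 1975.
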